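\documentclass[11pt,reqno]{article}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\UL}{\mathrm{UL}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title{\large\bf P\'OLYA URNS WITH RANDOM IMMIGRATION:\\
A SHORT PROOF AND A CORRECTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pek\"oz, R\"ollin and Ross studied a P\'olya urn that receives an extra black
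ball at each epoch of a renewal process. Their main theorem says that the
scaled number of white balls converges, with its moments, to a beta variable
times an independent variable $Z$, and it gives a formula for the density of
$Z$. We give a short proof of the convergence, based on Bayes' rule and one
martingale. It yields almost sure and $L^k$ convergence under weaker
assumptions, and it identifies $Z$ through the growth constant or the explosion
time of a Markov branching process. The density formula cannot be recovered in
general: we show that it is correct for deterministic inter-arrival times and
false in every other case.
\end{abstract}

\section{Introduction and main results}

In a P\'olya urn, a randomly drawn ball is put back with a second ball of its
color, so that early luck is reinforced. The scheme is named after the work of
\citet{EP}, and \citet{Pem} surveys its many variants. This note concerns the
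variant of \citet{PRR}, cited below as PRR, in which black balls also immigrate
at random times. Our aim is a short proof of their main limit theorem.

That theorem cannot be proved exactly as stated, because its formula for the
limiting density is false unless the immigration times are deterministic. We
prove all of its other assertions in a stronger form, prove the formula in the
case where it holds, disprove it in all the others, and supply the correct
limit law. Statement numbers in PRR refer to the arXiv version.

The model is as follows. Let $\tau,\tau_1,\tau_2,\dots$ be independent with a
common law $\pi=(\pi_k)_{k\ge0}$ on the non-negative integers, of mean
$0<\mu\le\infty$, and put $T_j=\tau_1+\dots+\tau_j$, with $T_0=0$. The urn
starts with $b\ge1$ black and $w\ge1$ white balls and evolves by P\'olya draws.
For each $j\ge1$, one black ball, the $j$th \emph{immigrant}, is added after
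draw $T_j$ and before draw $T_j+1$. Immigrants with the same arrival time are
added in order. Let $X_n$ be the number of white balls after $n$ draws, and set
\[
 v=b+w-1,\qquad \lambda=1+\mu,\qquad \gamma=\frac{\mu}{1+\mu}=1-\frac1\lambda,
\]
with $\gamma=1$ when $\mu=\infty$. We write $C$ for positive constants whose
value is unimportant. The heavy-tail condition of PRR is
\begin{equation}\label{tail}
 \Prob[\tau>n]\ge Cn^{-(1-\varepsilon)}
 \quad\text{for some $\varepsilon>0$ and all large $n$.}
\end{equation}
It forces $\varepsilon<1$ and $\mu=\infty$.

\subsection{Urn limit laws}

Take standard exponential variables $\eta_0,\eta_1,\dots$, independent of each
other and of the $\tau_j$, and define
\[
 R_j=v+j+T_j,\qquad \sigma_j=\sum_{i=0}^{j-1}\frac{\eta_i}{R_i},\qquad
 \zeta=\lim_{j\to\infty}\sigma_j\in(0,\infty].
\]
For $j\ge1$, $R_j$ is the number of balls that the $j$th immigrant finds in the
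urn. These variables also describe a branching process. Start with $v$
individuals, and let each individual, at rate one, give birth to a litter whose
size is an independent copy of $1+\tau$. Then the $R_j$ are the successive
population sizes, the $\sigma_j$ are the jump times, and $\zeta$ is the
explosion time. We need the following classical facts, whose proofs are short.

\begin{lemma}\label{lem:mart}
\leavevmode
\begin{itemize}
\item[(i)] If $\mu<\infty$, then $M_j=R_je^{-\lambda\sigma_j}$ is a positive
martingale. Hence $\xi=\lim_jM_j$ exists and $M^*=\sup_jM_j$ is finite, almost
surely.
\item[(ii)] If $\E\tau^p<\infty$ for some $p>1$, then $\E(M^*)^p<\infty$ and
$\E\xi=v$.
\item[(iii)] If \eqref{tail} holds, then $\zeta<\infty$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal F_j$ be generated by $\tau_1,\dots,\tau_j$ and
$\eta_0,\dots,\eta_{j-1}$. Since $R_{j+1}=R_j+1+\tau_{j+1}$, for $p\ge1$ we have
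\[
 \E(M_{j+1}^p\mid\mathcal F_j)=M_j^p\,\psi_p(R_j),\qquad
 \psi_p(r)=\frac{\E\bigl(1+(1+\tau)/r\bigr)^p}{1+p\lambda/r}.
\]
As $\psi_1=1$, we get (i).

For (ii), put $\alpha=\min(p,2)>1$. The inequality
$(1+x)^p\le1+px+C(x^\alpha+x^p)$, valid for $x\ge0$, gives
$\psi_p(r)\le1+Cr^{-\alpha}$ for $r\ge1$. Since $R_j\ge j+1$,
\[
 \sup_j\E M_j^p\le v^p\prod_{i\ge1}(1+Ci^{-\alpha})<\infty .
\]
Doob's inequality gives $\E(M^*)^p<\infty$, and then $\E\xi=M_0=v$.

For (iii), let $g(s)=\E s^{1+\tau}$. From $1/R_j=\int_0^1s^{R_j-1}\,ds$ we get
\[
 \E\zeta=\sum_{j\ge0}\E\frac1{R_j}=\int_0^1\frac{s^{v-1}}{1-g(s)}\,ds .
\]
We always have $1-g(s)\ge1-s$. For $s$ near $1$, take $n=\lceil1/(1-s)\rceil$.
Then $1-g(s)\ge(1-e^{-1})\Prob[\tau>n]\ge C(1-s)^{1-\varepsilon}$, so the
integral is finite.
\end{proof}

The variable that appears in the limit of the urn is
\begin{equation}\label{Z}
 Z=Z_v=\begin{cases}
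 \gamma^{-\gamma}\,\xi^{1/(1+\mu)}&\text{if $\mu<\infty$,}\\
 e^{-\zeta}&\text{if $\mu=\infty$.}
 \end{cases}
\end{equation}
Its law depends only on $v$ and $\pi$. Proposition~\ref{prop:explicit}
expresses it through the generating function of $\pi$.

\subsection{Limit results}

As in PRR, $\Beta(w,0)$ means the point mass at $1$.

\begin{theorem}\label{thm:main}
Let $b,w\ge1$ be integers and let $0<\mu\le\infty$. Let $Z=Z_{b+w-1}$ be given
by \eqref{Z}, and let $B\sim\Beta(w,b-1)$ be independent of $Z$. Then
$X_n/n^\gamma$ converges almost surely, and its limit is distributed as $BZ$.
If, in addition, either
\begin{itemize}
\item[(a)] $\E\tau^p<\infty$ for some $p>1$, and $0<k\le p(\mu+1)$, or
\item[(b)] \eqref{tail} holds, and $k>0$,
\end{itemize}
then the convergence also holds in $L^k$, and
\[
 m_k(b,w,\pi):=\lim_{n\to\infty}\E\bigl(X_n/n^\gamma\bigr)^k
 =\E B^k\,\E Z^k\in(0,\infty).
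\]
In particular, $\E Z^k=m_k(1,b+w-1,\pi)$.
\end{theorem}

This contains Theorem~1.2 of PRR, which gives convergence of the integer
moments under (b), and under (a) in the smaller range
$1\le k<(p/2-1)(\mu+1)-1$.

Their main result, Theorem~1.3, assumes \eqref{tail} or that all moments of
$\tau$ are finite. It asserts that $X_n/n^\gamma$ converges in law to $BZ'$,
where $Z'$ is independent of $B$ and has moments $m_k(1,v,\pi)$.
Theorem~\ref{thm:main} contains this too, with $Z'=Z$. What remains is their
specification of $Z'$. For $a_k\ge0$, not all zero, let $\UL(v;(a_k))$ be the
law with density proportional to
\begin{equation}\label{UL}
 x^{v-1}\exp\Bigl\{-v\sum_{k\ge1}\frac{a_k}{k}x^k\Bigr\},\qquad 0<x<\rho,
\end{equation}
where $\rho>0$ is the radius of convergence of the series. PRR take
\begin{equation}\label{claim}
 Z'\sim\UL\bigl(v;(a_k)\bigr),\qquad a_k=\frac{\pi_{k-1}}{m_k(1,v,\pi)} .
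\end{equation}
This law is well defined, since Jensen's inequality gives
$\rho\ge m_1(1,v,\pi)$.

\begin{theorem}\label{thm:UL}
Assume that \eqref{tail} holds or that all moments of $\tau$ are finite. Let
$Z'$ be as in \eqref{claim} and independent of $B$.
\begin{itemize}
\item[(i)] If $\pi$ is a point mass, then $Z'\eqd Z$.
\item[(ii)] Otherwise $\E(Z')^k\ne m_k(1,v,\pi)$ for some integer $k\ge1$, and
$X_n/n^\gamma$ does not converge in law to $BZ'$.
\end{itemize}
\end{theorem}

The idea behind Theorem~\ref{thm:main} is that, given the branching process,
the draws can be made independent, with success probabilities of the form
$Be^{-\sigma_j}$. The martingale $M_j$ gives both the asymptotics of these
probabilities and a uniform bound on them. The whole proof consists of
Lemma~\ref{lem:mart} and Section~\ref{sec:main}.

After discussing earlier work, we record in Section~\ref{sec:fix} the fixed
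point equation satisfied by $Z$. Sections~\ref{sec:main} and~\ref{sec:UL} prove
the two theorems. Section~\ref{sec:prop} computes the law of $Z$ and gives two
counterexamples to \eqref{claim} that can be checked by hand.

\subsection{Related literature}

For deterministic $\pi$, the limit law is due to \citet{Jan} and \citet{PRR16}.
For random $\pi$, PRR use factorial moments, renewal estimates, a power-bias
characterization of the laws \eqref{UL}, and a chain of couplings.
Remark~\ref{rem:gap} locates the step of their argument that fails.

The representation of an urn by products of independent beta variables
(Lemma~\ref{lem:rep}) is not new. It is the two-color case of the P\'olya urn
representation of \citet{BBCS}, in the form given for general arrival times by
\citet{BO} and \citet{Sen}. Bloem-Reddy and Orbanz also describe the limit for
geometric inter-arrival times by beta and Mittag-Leffler variables.

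The closest argument to ours is that of S\'enizergues, who obtains almost sure
limits of degrees by using the representation and then summing independent
indicators. In our terms, he fixes an immigration schedule that is linear up to
a polynomially small relative error, and he estimates moments of the beta
product. We instead average over the schedule and read the product as
$e^{-\sigma_j}$. This produces an exact martingale, so no rate in the law of
large numbers is needed. Doob's inequality then controls the unconditional
moments, which a theorem for a fixed schedule does not provide.

The branching process facts in Lemma~\ref{lem:mart} and
Proposition~\ref{prop:explicit} belong to the classical theory; see
\citet{Har}, \citet{AK} and \citet[Chapter~III]{AN}. Our process is not the
usual continuous-time embedding of the urn, since it jumps once per immigrant
rather than once per draw. To our knowledge, the identification \eqref{Z} for
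general $\pi$ and Theorem~\ref{thm:UL}(ii) are new.

\section{Distributional fixed point equation}\label{sec:fix}

At time $\sigma_1=\eta_0/v$, the branching process restarts from $v+1+\tau_1$
individuals. If $\tilde\xi$ and $\tilde\zeta$ refer to the restarted process,
then $\xi=e^{-\lambda\sigma_1}\tilde\xi$ when $\mu<\infty$, and
$\zeta=\sigma_1+\tilde\zeta$. Since $e^{-\sigma_1}\sim\Beta(v,1)$, both cases
of \eqref{Z} give
\begin{equation}\label{fix}
 Z_v\eqd V\,Z_{v+1+\tau},
\end{equation}
where $V\sim\Beta(v,1)$, $\tau$ and the family $(Z_u)_{u\ge1}$ are independent.
From now on we write $m_k(v)=\E Z_v^k$. Taking moments in \eqref{fix} gives
\begin{equation}\label{rec}
 m_k(v)=\frac{v}{v+k}\,\E\,m_k(v+1+\tau).
\end{equation}

The fixed point equation of PRR has a power-biased version of $Z_v$ in place of
$Z_{v+1+\tau}$. To tell the two apart, we need only one property of the laws
\eqref{UL}, which is a weak form of a moment relation in PRR.

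\begin{lemma}\label{lem:ULmom}
If $Z'\sim\UL(v;(a_k))$, then
$\E Z'\ge\frac{v}{v+1}\sum_{l\ge1}a_l\,\E(Z')^{l+1}$.
\end{lemma}

\begin{proof}
Let $\Phi(x)=\sum_la_lx^l/l$. For $r<\rho$, integrate by parts and drop the
non-negative boundary term to get
\[
 \int_0^rx^ve^{-v\Phi(x)}\,dx\ge
 \frac{v}{v+1}\int_0^r\sum_{l\ge1}a_lx^{v+l}e^{-v\Phi(x)}\,dx .
\]
Now let $r\uparrow\rho$ and normalize.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $B\sim\Beta(w,b-1)$ and uniform variables $U_1,U_2,\dots$ on $(0,1)$ be
independent of each other and of the $\tau_j$ and $\eta_j$. Let
$J_i=\min\{j\ge1:T_j\ge i\}$, so that exactly $J_i-1$ immigrants arrive before
draw $i$, and set
\[
 q_i=B\exp(-\sigma_{J_i}).
\]

\begin{lemma}\label{lem:rep}
The process $X_n=w+\sum_{i=1}^n\I[U_i\le q_i]$, $n\ge0$, has the law of the urn
process.
\end{lemma}

\begin{proof}
Condition on all the $\tau_j$. The order of draws and immigrations is then
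fixed, and the variables $e^{-\eta_j/R_j}\sim\Beta(R_j,1)$ are independent. A
comparison of moments shows that, for independent factors and $x>0$, $y\ge0$,
\begin{equation}\label{beta}
 \Beta(x,y)\cdot\Beta(x+y,1)\eqd\Beta(x,y+1).
\end{equation}
Put $P_j=Be^{-\sigma_j}$, and run the urn by declaring draw $i$ white when
$U_i\le q_i=P_{J_i}$. We prove the following by induction on the number of
balls added.
\begin{quote}
When exactly $j-1$ immigrants have arrived and the urn holds $x$ white and $y$
black balls, the conditional law of $P_j$ given the colors drawn so far is
$\Beta(x,y)$.
\end{quote}
At the start, $P_1=Be^{-\eta_0/v}\sim\Beta(w,b)$ by \eqref{beta}.

Suppose that a draw comes next. Given $P_j$ and the past colors, it is white
with probability $P_j$. By Bayes' rule, the law of $P_j$ becomes $\Beta(x+1,y)$
after a white draw and $\Beta(x,y+1)$ after a black one.

Suppose instead that immigrant $j$ comes next. Then $x+y=R_j$ and
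$P_{j+1}=P_je^{-\eta_j/R_j}$, where $\eta_j$ is independent of $P_j$ and the
past colors. By \eqref{beta}, $P_{j+1}$ has conditional law $\Beta(x,y+1)$.
This completes the induction.

Given the past colors, each draw is therefore white with probability $x/(x+y)$,
the mean of $\Beta(x,y)$. This is the rule of the urn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions depend only on the law of the process $(X_n)$, so we may use the
version in Lemma~\ref{lem:rep}. Put $K=(M^*)^{1/\lambda}$ if $\mu<\infty$, and
$K=1$ if $\mu=\infty$. Then $1\le K<\infty$, and we claim that almost surely
\begin{equation}\label{key}
 i^{1-\gamma}q_i\le K\quad\text{for all $i$,}\qquad
 i^{1-\gamma}q_i\to\gamma BZ .
\end{equation}
If $\mu=\infty$, this is immediate, since $\gamma=1$ and $J_i\to\infty$. If
$\mu<\infty$, then $1/\lambda=1-\gamma$, and the definition of $M_j$ gives
\[
 i^{1-\gamma}q_i=B\Bigl(M_{J_i}\frac{i}{R_{J_i}}\Bigr)^{1-\gamma}.
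\]
The bound follows from $R_{J_i}\ge T_{J_i}\ge i$. Since
$T_{J_i-1}<i\le T_{J_i}$, the strong law of large numbers gives $i/J_i\to\mu$
and $R_{J_i}/J_i\to\lambda$. Hence $i/R_{J_i}\to\gamma$, and the limit is
$B(\gamma\xi)^{1-\gamma}=\gamma BZ$. This proves \eqref{key}.

Summing \eqref{key} shows that $Q_n=q_1+\dots+q_n$ satisfies
\begin{equation}\label{Q}
 Q_n\le Kn^\gamma/\gamma,\qquad Q_n/n^\gamma\to BZ .
\end{equation}

\smallskip\noindent\textbf{Almost sure convergence.}
Let $\mathcal G$ be generated by $B$, the $\tau_j$ and the $\eta_j$. Given
$\mathcal G$, the indicators $\I[U_i\le q_i]$ are independent with means $q_i$.
Their variances are at most $q_i$, and
$\sum_iq_i/i^{2\gamma}\le K\sum_ii^{-1-\gamma}<\infty$. Kolmogorov's strong law
therefore gives $(X_n-w-Q_n)/n^\gamma\to0$. By \eqref{Q},
$X_n/n^\gamma\to BZ$ almost surely.

\smallskip\noindent\textbf{Convergence of moments.}
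Take $t=1/(Kn^\gamma)\le1$, so that $e^t-1\le2t$. By \eqref{Q},
\[
 \E\bigl(e^{t(X_n-w)}\mid\mathcal G\bigr)
 =\prod_{i=1}^n\bigl(1+q_i(e^t-1)\bigr)\le e^{2tQ_n}\le e^{2/\gamma}.
\]
Hence, for every $r>0$, there is a non-random $C_r$ such that
\[
 \E\bigl((X_n/n^\gamma)^r\mid\mathcal G\bigr)\le C_rK^r\qquad\text{for all $n$.}
\]
For any $L$, the variables $(X_n/n^\gamma)^k$ are thus bounded in $L^2$ on the
event $\{K\le L\}$, and their expectations over $\{K>L\}$ are at most
$C_k\,\E(K^k\,\I[K>L])$. So they are uniformly integrable whenever
$\E K^k<\infty$. This holds in case (a) by Lemma~\ref{lem:mart}(ii), and in
case (b) because $K=1$. Convergence in $L^k$ and convergence of the $k$th
moment follow.

The limit $\E B^k\,\E Z^k$ is positive, because $\E\xi=v$ in case (a) and
$\zeta<\infty$ in case (b). The last assertion follows by applying the result
to the urn with one black and $v$ white balls, for which $B=1$.
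\end{proof}

\section{Proof of Theorem~\ref{thm:UL}}\label{sec:UL}

Throughout this section the hypotheses of Theorem~\ref{thm:UL} are in force, so
$m_k(v)=m_k(1,v,\pi)\in(0,\infty)$ for all $k,v\ge1$. We use Harris's
inequality: if $F$ and $G$ are bounded, coordinatewise non-decreasing functions
of finitely many independent real random variables, then
$\E(FG)\ge\E F\,\E G$; see \citet{EPW}.

\begin{lemma}\label{lem:strict}
If $\pi$ is not a point mass, then $m_{l+1}(v)>m_l(v)\,m_1(v+l)$ for all
integers $v,l\ge1$.
\end{lemma}

\begin{proof}
Let $\kappa_j=\gamma^{-\gamma}(\lambda j)^{1/\lambda}$ if $\mu<\infty$, and
$\kappa_j=1$ if $\mu=\infty$. Then $\kappa_je^{-\sigma_j}\to Z$ almost surely.
Since $R_j\ge j$, we also have $\kappa_je^{-\sigma_j}\le CK$, with $K$ as in
Section~\ref{sec:main}. Dominated convergence and integration over the $\eta_i$
give
\begin{equation}\label{prod}
 m_k(v)=\lim_{j\to\infty}\kappa_j^k\,\E\prod_{i=0}^{j-1}\frac{R_i}{R_i+k}.
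\end{equation}
Each factor is non-decreasing in $v$ and in every $\tau_j$. Thus $m_k(v)$ is
non-decreasing in $v$, and then \eqref{rec} shows that it is strictly
increasing.

Apply Harris's inequality to the two products on the right of
\[
 \prod_{i<j}\frac{R_i}{R_i+l+1}
 =\prod_{i<j}\frac{R_i}{R_i+l}\;\prod_{i<j}\frac{R_i+l}{R_i+l+1}.
\]
As $(R_i+l)_{i\ge0}$ is the walk started from $v+l$, \eqref{prod} yields
$m_{l+1}(v)\ge m_l(v)\,m_1(v+l)$ for every $v$. To make this strict, use it
inside \eqref{rec}. With $R=v+1+\tau$,
\begin{align*}
 m_{l+1}(v)&\ge\frac{v}{v+l+1}\,\E\bigl(m_l(R)\,m_1(R+l)\bigr)\\
 &>\frac{v}{v+l}\,\E\,m_l(R)\cdot\frac{v+l}{v+l+1}\,\E\,m_1(R+l)
 =m_l(v)\,m_1(v+l).
\end{align*}
The strict inequality holds because two strictly increasing functions of a
non-constant random variable have positive covariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UL}]
\textbf{Case (i).} Here $\lambda$ is an integer, $\pi_{\lambda-1}=1$ and
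$R_j=v+j\lambda$. For an integer $r\ge1$, Lemma~\ref{lem:mart}(ii) and
telescoping give
\[
 \E\xi^r=\lim_{j\to\infty}R_j^r\prod_{i<j}\frac{R_i}{R_{i+r}}
 =\prod_{i=0}^{r-1}(v+i\lambda).
\]
These are the moments of $\lambda$ times a gamma variable of shape $v/\lambda$,
and they determine the law. So $Z^\lambda$ is gamma distributed with shape
$v/\lambda$ and mean $m_\lambda(v)$. The density of $Z$ is therefore
proportional to $x^{v-1}\exp\{-vx^\lambda/(\lambda m_\lambda(v))\}$, which is
\eqref{claim}.

\smallskip\noindent\textbf{Case (ii).} By \eqref{rec} and
Lemma~\ref{lem:strict},
\[
 m_1(v)=\frac{v}{v+1}\sum_{l\ge1}\pi_{l-1}\,m_1(v+l)
 <\frac{v}{v+1}\sum_{l\ge1}a_l\,m_{l+1}(v).
\]
By Lemma~\ref{lem:ULmom}, the moments of $Z'$ satisfy the opposite inequality.
Hence $\E(Z')^k\ne m_k(v)$ for some $k$. Since $\E B^k>0$, the variables $BZ'$
and $BZ$ have different $k$th moments, and so different laws. By
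Theorem~\ref{thm:main}, $X_n/n^\gamma$ does not converge in law to $BZ'$.
\end{proof}

\begin{remark}\label{rem:gap}
Let $D_{k,n}=X_n(X_n+1)\cdots(X_n+k-1)$ and $T=(T_j)_{j\ge1}$. The proof of
Lemma~5.4 in PRR asserts that $\E(D_{k,n}\mid T)/\E D_{k,n}\to1$ almost surely.
By Theorem~\ref{thm:main}, this ratio converges in $L^1$ to
$\E(Z^k\mid T)/\E Z^k$. The limit is not constant unless $\pi$ is a point mass,
because $\E(Z^k\mid\tau_1)=\frac{v}{v+k}m_k(v+1+\tau_1)$ is strictly increasing
in $\tau_1$. In other words, power biasing the number of white balls also
changes the law of the immigration times.
\end{remark}

\section{Some properties of the limit laws}\label{sec:prop}

This section is not needed for either theorem. The following formulas replace
\eqref{claim} and determine the law of $Z$ from $\pi$ alone. Recall that
$g(s)=\E s^{1+\tau}$, and put $h(s)=s(1-g(s))$.

\begin{proposition}\label{prop:explicit}
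\leavevmode
\begin{itemize}
\item[(a)] If $\E\tau^p<\infty$ for some $p>1$, then
$\E e^{-\theta\xi}=\varphi^v$ for $\theta>0$, where
$\varphi=\varphi(\theta)\in(0,1)$ is the unique solution of
\[
 \theta=(1-\varphi)\exp\Bigl\{\int_\varphi^1
 \Bigl(\frac{\lambda}{h(s)}-\frac1{1-s}\Bigr)ds\Bigr\}.
\]
\item[(b)] If \eqref{tail} holds, then $\Prob[Z\le z]=F^v$ for $0<z<1$, where
$F=F(z)\in(0,1)$ is the unique solution of
\[
 \int_F^1\frac{ds}{h(s)}=-\log z .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $Y(t)$ be the population size at time $t$. It is the sum of $v$ independent
copies of the process with one ancestor, so $\zeta$ is the minimum of $v$
independent explosion times. When $\mu<\infty$, we have $\sigma_j\to\infty$
because $M^*<\infty$. For $\sigma_j\le t<\sigma_{j+1}$, the quantity
$e^{-\lambda t}Y(t)$ lies between $M_{j+1}R_j/R_{j+1}$ and $M_j$, and so it
converges to $\xi$. Thus $\xi$ is a sum of $v$ independent copies of its
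one-ancestor version. It therefore suffices to treat $v=1$, in which case $V$
in \eqref{fix} is uniform. Write $f(s)=\E s^{2+\tau}=s-h(s)$.

(a) Let $\varphi(\theta)=\E e^{-\theta\xi}$. Equation \eqref{fix} gives
\[
 \varphi(\theta)=\int_0^1f\bigl(\varphi(\theta u^\lambda)\bigr)\,du
 =\theta^{-1/\lambda}\int_0^{\theta^{1/\lambda}}
 f\bigl(\varphi(y^\lambda)\bigr)\,dy ,
\]
so $\lambda\theta\varphi'=-h(\varphi)$. Since $\E\xi=1$, we have $0<\varphi<1$
for $\theta>0$, and $\theta/(1-\varphi)\to1$ as $\theta\downarrow0$. The
formula follows by integrating
\[
 \frac{d}{d\theta}\log\frac{\theta}{1-\varphi}
 =-\varphi'\Bigl(\frac{\lambda}{h(\varphi)}-\frac1{1-\varphi}\Bigr).
\]
Its right side has logarithmic derivative $-\lambda/h(\varphi)<0$ in $\varphi$,
which gives uniqueness.

(b) Let $F(z)=\Prob[Z\le z]$. Equation \eqref{fix} gives
$F(z)=z\int_z^\infty f(F(y))\,y^{-2}\,dy$ for $z>0$. Hence $F$ is continuously
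differentiable, $zF'=h(F)$ and $F(1)=1$. For $0<z<1$ we have
$F(z)\ge\Prob[V\le z]>0$.

We also have $F(z)<1$, that is, $\Prob[\zeta<t]>0$ for every $t>0$. To see
this, condition on the $\tau_i$. The proof of Lemma~\ref{lem:mart}(iii) shows
that $\sum_i1/R_i<\infty$, so we can choose $j$ with $\sum_{i\ge j}1/R_i<t/2$.
The independent variables $\sigma_j$ and $\zeta-\sigma_j$ are then each less
than $t/2$ with positive probability.

We may now separate variables in $zF'=h(F)$, which gives the formula.
Uniqueness holds because $h>0$ on $(0,1)$.
\end{proof}

We end with one counterexample under each of the two hypotheses of PRR. In both
we take $b=w=1$.

\begin{example}[Geometric inter-arrival distribution]
Let $\pi_k=2^{-k-1}$ for $k\ge0$, so that $\gamma=1/2$. Each ball added to the
urn is, independently, an immigrant with probability $1/2$. If $W_r$ is the
number of white balls when the urn holds $r$ balls, a one-step calculation
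gives
\[
 \E\bigl(W_r(W_r+1)\cdots(W_r+k-1)\bigr)
 =k!\prod_{i=2}^{r-1}\Bigl(1+\frac{k}{2i}\Bigr)
 \sim\frac{k!\,r^{k/2}}{\Gamma(2+k/2)} .
\]
The number of draws made by then is asymptotic to $r/2$. Hence the moments
$m_k=m_k(1)$ are
\[
 m_k=\frac{2^{k/2}\,k!}{\Gamma(2+k/2)},
\]
which agrees, after this change of time scale, with the limit found by
\citet{BO}. Thus $m_1=1.063\ldots$, $m_2=2$ and $m_3=\frac{24}5m_1$. By the
Cauchy--Schwarz inequality, the ratios $m_{l+1}/m_l$ are non-decreasing. If the
law \eqref{claim} had these moments, Lemma~\ref{lem:ULmom} would give
\[
 m_1\ge\frac12\sum_{l\ge1}2^{-l}\frac{m_{l+1}}{m_l}
 \ge\frac14\Bigl(\frac{m_2}{m_1}+\frac{m_3}{m_2}\Bigr)
 =\frac1{2m_1}+\frac35m_1 .
\]
This says that $m_1^2\ge5/4$, whereas $m_1^2=1.13\ldots$.
\end{example}

\begin{example}[Power law inter-arrival distribution]
Let $g(s)=1-\sqrt{1-s}$, that is, $\pi_k=\frac1{k+1}\binom{2k}{k}2^{-2k-1}$.
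Then \eqref{tail} holds with $\varepsilon=1/2$, and $h(s)=s\sqrt{1-s}$.
Proposition~\ref{prop:explicit}(b) gives $F(z)=4z/(1+z)^2$, so the limit of
$X_n/n$ has density
\[
 u(z)=\frac{4(1-z)}{(1+z)^3},\qquad 0<z<1 .
\]
A density of the form \eqref{UL} with a finite positive limit at zero must have
$v=1$, and is then log-concave. Here, however, $(\log u)''(0)=2$. So this limit
is not a $\UL$ law for any choice of parameters, and the formula \eqref{claim}
cannot be repaired by changing the coefficients $a_k$.
\end{example}

\end{document}
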